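\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Stable minimal models with large Iitaka volumes]{A Short Proof of Liu's Theorem on Stable Minimal Models with Large Iitaka Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

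\begin{abstract}
H.~Liu proved that, for an $\epsilon$-lc pair with a stable minimal model of large Iitaka volume, the effective Iitaka fibration indices of lower dimensions already suffice. We give a shorter proof. It rests on one observation: the non-klt locus of a small multiple of the log canonical divisor is a union of members of any covering family of bounded degree. This yields a fibration of an open subset of the minimal model itself, and sections extend from its fibers by one application of Kawamata--Viehweg vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$.

Let $r_n$ be the least integer such that $|mK_V|$ is birational for all $m\geq r_n$ and all smooth projective $n$-folds $V$ of general type. It is finite by \cite{HM06,Tak06,Tsu06}. After work of Chen and Jiang \cite{CJ17} in low dimensions, Chen and Liu \cite{CL24} showed that $m\geq r_{n-1}$ is enough once $\vol(V)$ is large. Liu \cite{Liu26} extended this to pairs of any Iitaka dimension, in the following setting.

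\begin{defi}\label{def-smm}
Fix an integer $n>0$, a set $\Phi\subseteq[0,1]$ and real numbers $u,v>0$. A \emph{klt $(n,\Phi,{\leq}u)$-stable minimal model} $(V,C),A$ is a projective klt pair together with an integral divisor, subject to three conditions:
\begin{itemize}
\item[(1)] $\dim V=n$, and every component of $C$ has its coefficient in $\Phi$;
\item[(2)] $K_V+C$ is semi-ample, with associated contraction $h:V\to Y$;
\item[(3)] $A$ is big and semi-ample over $Y$, and $\vol(A|_F)\leq u$ on a general fiber $F$ of $h$.
\end{itemize}
As in \cite[Section 6]{Liu26}, the bound $u$ is no condition when $F$ is a point. We add ``${\geq}v$'' to the data if $\Ivol(K_V+C)\geq v$. A projective klt pair \emph{admits} such a model if it has one as a weak lc model in the sense of \cite[Definition 2.1]{Bir12}.
\end{defi}

For a DCC set $\Phi$, Liu writes $r(n,\Phi,u)$ for the least positive integer $r$ with the following property: $|\lfloor m(K_V+C)\rfloor|$ induces an Iitaka fibration whenever $m$ is a positive multiple of $r$ and $(V,C)$ admits a klt $(n,\Phi,{\leq}u)$-stable minimal model. We use nothing about these numbers except this defining property. Our aim is a new proof of the main theorem of \cite{Liu26}.

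\begin{thm}[{\cite[Theorem 1.3]{Liu26}}]\label{main}
Given an integer $n>1$, a DCC set $\Phi\subseteq[0,1]$ and real numbers $u,\epsilon>0$, there is $v>0$ with the following property. Suppose that $(V,C)$ is $\epsilon$-lc and admits a klt $(n,\Phi,{\leq}u,{\geq}v)$-stable minimal model. If $m>0$ is divisible by $r(k,\Phi,u)$ for all $1\leq k\leq n-1$ and $mC$ is integral, then $|m(K_V+C)|$ induces an Iitaka fibration.
\end{thm}

We deduce it from an extension theorem whose fibers lie in the minimal model itself.

\begin{thm}\label{extension}
Given an integer $n>0$, a DCC set $\Phi\subseteq[0,1]$ and real numbers $u,\epsilon>0$, there is $v>0$ with the following property. Let $(V,C),A$ be a klt $(n,\Phi,{\leq}u,{\geq}v)$-stable minimal model with contraction $h:V\to Y$, and suppose that $(V,C)$ is an $\epsilon$-lc $\bQ$-pair. Then there are a dense open subset $Y_U\subseteq Y$ and a surjective projective morphism $Y_U\to U$ with $\dim U>0$, such that the fibers $X_t$ of $f:h^{-1}(Y_U)\to U$ satisfy the following.
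\begin{itemize}
\item[(1)] For general $t$, either $X_t$ is a point, or $(X_t,C|_{X_t}),A|_{X_t}$ is a klt $(n-\dim U,\Phi,{\leq}u)$-stable minimal model with contraction $h|_{X_t}$.
\item[(2)] For each integer $m\geq2$ with $mC$ integral, there is a dense open subset $U_m\subseteq U$ such that
$$H^0(V,m(K_V+C))\to\bigoplus_{i=1,2}H^0\big(X_{t_i},m(K_{X_{t_i}}+C|_{X_{t_i}})\big)$$
is surjective for all $t_1\neq t_2$ in $U_m$.
\end{itemize}
\end{thm}

The key step is Theorem \ref{saturation}. Write $K_V+C\sim_\bQ h^*D$, and consider a family of subvarieties of bounded $D$-degree that covers $Y$. Theorem \ref{saturation} says that, on the total space of the family and over an open subset of its base, the non-klt locus of any divisor $0\leq\Delta\sim_\bQ\delta D$ with $\delta$ small is a union of fibers. We apply this to such a family of the largest possible dimension. A non-klt locus can then be cut down to that dimension, so that a member of the family becomes a whole connected component of it. The connectedness lemma shows that the members are disjoint, and the vanishing theorem lifts sections from a connected component.

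\medskip
\noindent\textbf{Remarks.}
The plan of finding a fibration with bounded fibers and extending sections from two of them is that of \cite{CL24,Liu26}. It goes back to McKernan's families of tigers \cite{McK02}; see also \cite{CJ17,Lac23,Wang25}. The only earlier proof of Theorem \ref{main} that we know is Liu's. It obtains the fibration from the intrinsic tigers of \cite{Lac23,Wang25} and runs a relative MMP. It controls singularities by subadjunction, Birkar's bound for lc thresholds and inversion of adjunction in higher codimension. It then proves a restriction theorem for Nakayama--Zariski decompositions, and extends sections by Koll\'ar's injectivity theorem. None of these steps occurs below, and we use no lemma from \cite{CL24,Liu26,Lac23,Wang25}. On the other hand, we do not reprove Liu's auxiliary theorems about a fibration given in advance.

We keep the general boundedness results stated as Theorems \ref{adjunction} and \ref{descent}. These are deep, but they say nothing about large volumes or extension, and Liu's proof depends on them too (on the second through \cite{BH22}). All our other tools are in \cite{KM98,Laz04}, apart from flattening and the canonical bundle formula.

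Several ideas are borrowed. Lemma \ref{cut} is the method of Angehrn and Siu \cite{AS95}, stopped early. Lemma \ref{dominate} plays the role of \cite[Lemma 3.2]{HMX13}. Comparing a pair with a bounded log smooth model by the negativity lemma comes from \cite{HMX14} and \cite[Proposition 4.2]{Bir19}. The connectedness lemma is applied to two fibers in \cite[Section 4]{Liu26}, there to exclude certain extremal contractions.

Finally, the fibration in \cite{Liu26} lives on a resolution. Its boundary may have new coefficients outside $\Phi$, while $r(k,\Phi,u)$ applies only to coefficients in $\Phi$. Theorem \ref{extension}(1) settles this point, which is not discussed there.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec-prelim} collects the results we quote and the Angehrn--Siu lemma. Section \ref{sec-families} studies covering families and constructs the fibration. Theorem \ref{extension} is proved in Section \ref{sec-ext}, and Theorem \ref{main} in Section \ref{sec-proofs}. Section \ref{sec-example} shows that the $\epsilon$-lc hypothesis cannot be dropped.

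\section{Preliminaries}\label{sec-prelim}

\subsection{Pairs and singularities}
From now on divisors have rational coefficients, and $\mu_E\Xi$ is the coefficient of a prime divisor $E$ in $\Xi$. A sub-pair $(W,\Xi)$ may have negative coefficients. It is \emph{sub-$\eta$-lc} if all its log discrepancies are at least $\eta$. Its non-klt locus $\Nklt(W,\Xi)$ is the union of the centers of the divisors with log discrepancy $\leq0$. We abbreviate ``simple normal crossing'' to ``snc''.

We use the following standard facts. Here $W$ is smooth, and $\nu:W\to Y$ is a projective birational morphism onto a normal variety.
\begin{itemize}
\item \emph{Negativity} \cite[Lemma 3.39]{KM98}. If $-R$ is $\nu$-nef and $\nu_*R\geq0$, then $R\geq0$.
\item \emph{Connectedness} \cite[Theorem 5.48]{KM98}. If $-(K_W+\Xi)$ is $\nu$-nef and $\nu_*\Xi\geq0$, then $\Nklt(W,\Xi)$ meets each fiber of $\nu$ in a connected or empty set.
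\item \emph{Inversion of adjunction} \cite[Theorem 5.50]{KM98}. Let $\Xi\geq0$, and let $S\not\subseteq\Supp\Xi$ be a smooth prime divisor. If $(S,\Xi|_S)$ is klt, then $(W,\Xi+\theta S)$ is klt near $S$ for $0\leq\theta<1$.
\item \emph{Multiplicity and semicontinuity} \cite[Section 9.5]{Laz04}. If $\Xi\geq0$ has multiplicity $<1$ at every point, then $(W,\Xi)$ is klt. In an algebraic family of effective divisors and points on $W$, being lc at the point is an open condition.
\item \emph{Kawamata--Viehweg vanishing} \cite[Theorem 9.1.18]{Laz04}. If $W$ is projective and $P$ is nef and big, with fractional part of snc support, then $H^1(W,K_W+\lceil P\rceil)=0$.
\end{itemize}

\subsection{Adjunction for stable minimal models}\label{sub-adj}
Let $(V,C),A$ be a klt stable minimal model with contraction $h:V\to Y$, and suppose that $d:=\dim Y>0$. Then $K_V+C\sim_\bQ h^*D$ with $D$ ample, and $\Ivol(K_V+C)=D^d$. The canonical bundle formula \cite[Theorem 0.2]{Amb04} gives a resolution $\pi:Y'\to Y$ and an expression
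\begin{equation}\label{cbf}
\pi^*D=K_{Y'}+\Gamma+M .
\end{equation}
Here $M$ is nef, and $B:=\pi_*\Gamma\geq0$ is the discriminant: for a prime divisor $P\subset Y$, the number $1-\mu_PB$ is the lc threshold of $h^*P$ for $(V,C)$ over the generic point of $P$. We may replace $Y'$ by any higher resolution, pulling back $K_{Y'}+\Gamma$ and $M$.

\begin{thm}\label{adjunction}
Given $n,u,\epsilon$ and a DCC set $\Phi$, there are a DCC set $\Psi\subseteq(0,1]$, positive integers $p,\ell$ and a rational number $\eta\in(0,1)$ with the following property. For every $\epsilon$-lc klt $(n,\Phi,{\leq}u)$-stable minimal model as above, \eqref{cbf} can be chosen so that:
\begin{itemize}
\item[(1)] the nonzero coefficients of $B$ lie in $\Psi$, and $pM$ is Cartier;
\item[(2)] $(Y',\Gamma)$ is sub-$\eta$-lc;
\item[(3)] $\ell\pi^*D\sim_\bQ H+J$, where $J\geq0$ and $|H|$ is a free linear system defining a birational morphism.
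\end{itemize}
\end{thm}

Part (1) is the ACC for lc thresholds \cite[Theorem 1.1]{HMX14} together with Birkar's effective adjunction formula \cite[Lemma 7.4]{Bir21}; see also \cite[Section 3]{Zhu25}. That formula asks for $A$ to be effective and to be ample over an open subset of $Y$. Ampleness holds on the ample model of $A$ over $Y$, which is crepant to $(V,C)$. Effectivity is arranged by passing to a bounded multiple, since $|jA|_F|\neq\emptyset$ for some $j$ depending only on $n$ and $\Phi$ \cite[Corollary 1.4]{Bir23a}. Part (2) is \cite[Theorem 1.9]{Bir23b}. Both parts are trivial when $h$ is birational.

Part (3) comes from \cite[Theorem 1.3]{BZ16}. It states that if $(Y',\Omega)$ is a projective lc pair of bounded dimension with coefficients in a fixed DCC set, $pM$ is nef and Cartier, and $K_{Y'}+\Omega+M$ is big, then $|\lfloor\ell(K_{Y'}+\Omega+M)\rfloor|$ is birational for a fixed $\ell$. On a log resolution, take for $\Omega$ the strict transform of $B$ plus the reduced exceptional divisor. Then $|\lfloor\ell D\rfloor|$ is birational, and we resolve this linear system.

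\subsection{Descent of nef divisors}
The following is a special case of \cite[Theorem 1.2]{Bir21}, with boundedness expressed by a degree.

\begin{thm}\label{descent}
Given positive integers $k,p$ and a real number $w>0$, there is $b>0$ with the following property. Let $G$ be a smooth projective variety of dimension $k$ with a reduced snc divisor $\Sigma$. Let $M_1,M_2$ be nef divisors with $pM_i$ Cartier and
$$0<\vol(K_G+\Sigma+M_1+M_2)\leq w .$$
Then there are a smooth projective variety $\overline G$, a birational map $\overline G\dashrightarrow G$, a reduced snc divisor $\overline\Sigma$ and a very ample divisor $\overline A$ on $\overline G$ such that:
\begin{itemize}
\item[(1)] $\overline\Sigma$ contains the birational transform of $\Sigma$ and all exceptional divisors of $\overline G\dashrightarrow G$;
\item[(2)] each $M_i$ descends to a divisor $\overline M_i$ on $\overline G$, that is, the two have the same pullback to a common resolution;
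\item[(3)] $(K_{\overline G}+\overline\Sigma+\overline M_1+\overline M_2)\cdot\overline A^{k-1}\leq b$.
\end{itemize}
\end{thm}

\subsection{Cutting down non-klt loci}
We need the next lemma for every pair of points in an open set, so we include the proof.

\begin{lemma}[Angehrn--Siu]\label{cut}
Let $L$ be an ample divisor on a normal projective variety $Y$ of dimension $d$. Let $0\leq k<d$, and let $S$ consist of one or two points of the smooth locus $Y_{\rm sm}$. Suppose that $L^j\cdot Z>j^j$ for every subvariety $Z$ of dimension $j>k$ that meets $S$. Then there is $0\leq\Delta\sim_\bQ\delta L$ with $\delta\leq2d$ such that $\Nklt(Y_{\rm sm},\Delta)$ contains $S$ and has dimension at most $k$ at some point of $S$.
\end{lemma}

\begin{proof}
Singularities are considered on $Y_{\rm sm}$ only.

\emph{Step 1. One cut.} Let $\Delta\geq0$ and $x\in S$. Let $Z\ni x$ be either $Y$ or the closure of an lc center of $\Delta$, and suppose that $j:=\dim Z>k$. Take $l\geq2$ so large and divisible that $\mathcal I_Z(lL)$ is globally generated, all sections of $lL|_Z$ lift to $Y$, and $h^0(Z,lL)>\binom{jl+j}{j}$. Call a nonzero $\sigma\in H^0(Z,lL)$ \emph{good at $z$} if $\Delta+\frac1l\divi\tilde\sigma$ is not lc at $z$ for any lift $\tilde\sigma$. We claim that some $\sigma$ is good at $x$.

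For general $z\in Z$, choose $\sigma\neq0$ vanishing to order $>jl$ at $z$. If $Z=Y$, then $\sigma$ is clearly good at $z$. Otherwise take an lc place $E$ with center $Z$ on a log resolution. A component of the fiber of $E\to Z$ over $z$ has codimension $j$ in $E$, and lies in no other component of the crepant boundary. The pullback of $\frac1l\divi\sigma$ to $E$ has multiplicity $>j$ along it. So $\sigma$ is good at $z$ by adjunction to $E$.

By semicontinuity, and because $\tilde\sigma\mapsto[\sigma]$ is an open map, the pairs $(z,[\sigma])$ with $\sigma$ good at $z$ form a closed subset of $(Z\cap Y_{\rm sm})\times\bP(H^0(Z,lL))$. Its image in $Z\cap Y_{\rm sm}$ is closed and dense, so it contains $x$. This proves the claim.

Take $\sigma$ good at $x$, and put $P_x:=\frac1l\divi\tilde\sigma\sim_\bQ L$ for a general lift. Then $lP_x$ is a general member of a linear system whose base locus $Z\cap\{\sigma=0\}$ has dimension $j-1$.

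\emph{Step 2. Induction.} Starting from $\Delta_d=0$, we construct effective divisors $\Delta_j\sim_\bQ\delta_jL$ with $\delta_j\leq2(d-j)$. Let $S_j\subseteq S$ be the set of points where $\Delta_j$ is lc. For $j<d$ we require that $S_j\neq\emptyset$, and that the non-klt locus of $\Delta_j$ contains $S$ and has dimension at most $j$ at each point of $S_j$. We stop when this dimension is at most $k$ at some point of $S_j$.

Suppose that we have $\Delta_j$ and have not stopped. For each $x\in S_j$, apply Step 1 to a component through $x$ of the non-klt locus of dimension $>k$, or to $Y$ if $j=d$. Put $P=\sum_{x\in S_j}P_x$ and $\Delta'=(1-\theta)\Delta_j$ with $\theta>0$ small. Then $\Delta'$ is klt near $S_j$ and is not lc at the points of $S\setminus S_j$, while $\Delta'+P$ is not lc at the points of $S_j$. By Bertini's theorem, near $S_j$ the divisor $\Delta'+P$ is klt outside the base loci, which have dimension at most $j-1$. So we can take
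$$\Delta_{j-1}:=\Delta'+cP,\qquad c:=\max_{x\in S_j}\lct_x(Y,\Delta';P)<1.\qedhere$$
\end{proof}

\section{Covering families of bounded degree}\label{sec-families}

In this section we fix $n,\Phi,u,\epsilon$ and a stable minimal model as in Theorem \ref{adjunction}, and we keep the notation of Section \ref{sub-adj}. A number is \emph{uniform} if it depends only on $n,\Phi,u,\epsilon$. The \emph{degree} of a subvariety $Z\subseteq Y$ is $D^{\dim Z}\cdot Z$.

\subsection{The positive part of the discriminant}
Let $\Sigma$ be the reduced sum of the components of $\Gamma$ with positive coefficient. On exceptional divisors these coefficients are not known to lie in a DCC set. Nevertheless $\Sigma$ is bounded by a uniform multiple of $D$.

\begin{lemma}\label{dominate}
There are a uniform $\beta>0$ and a divisor $R\geq\beta\Sigma$ such that
$$R+M\sim_\bQ(1+(d+1)\ell)\,\pi^*D .$$
\end{lemma}

\begin{proof}
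General members of $|H|$ define a generically finite morphism $\psi:Y'\to\bP^d$. Let $K_\psi\sim K_{Y'}+(d+1)H$ be its ramification divisor, and put
$$R:=K_\psi+\Gamma+(d+1)J .$$
This divisor lies in the required class. Since $-R$ is $\pi$-nef and $\pi_*R\geq0$, we have $R\geq0$. Let $\beta:=\min(\Psi\cup\{\eta/2\})$, and let $E$ be a component of $\Sigma$. If $E$ is not $\pi$-exceptional, or is a component of $K_\psi$, then clearly $\mu_ER\geq\beta$.

In the remaining case, choose distinct smooth points $x,x'$ of $E$ with $\pi(x)=\pi(x')$ that lie on no component of $K_\psi$, $\Gamma$ or $J$ other than $E$. Let $Q_1,\dots,Q_{2d}$ be the pullbacks of general quadrics through $\psi(x)$ and $\psi(x')$, and put
$$\Xi:=\Gamma+2dJ+\tfrac12(Q_1+\dots+Q_{2d}).$$
Then $\pi_*\Xi\geq0$, and $-(K_{Y'}+\Xi)\equiv M$ over $Y$. Near $x$ and $x'$ the divisor $\Xi$ is effective, and it has multiplicity at least $d$ at both points. So both lie in $\Nklt(Y',\Xi)$.

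As $\psi$ is \'etale at $x$, the system of the $Q_i$ is free on a punctured neighborhood of $x$. If $\mu_E\Xi<1$, then $x$ is an isolated point of $\Nklt(Y',\Xi)$ by Bertini's theorem, which contradicts connectedness. Hence $2d\,\mu_EJ\geq1-\mu_E\Gamma\geq\eta$, and so $\mu_ER\geq\eta/2$.
\end{proof}

\subsection{Non-klt loci in families}
We begin with smooth families. The divisor $\Delta$ below is allowed to contain fibers.

\begin{lemma}\label{smooth-family}
Let $g:W\to U$ be a smooth projective morphism onto a smooth variety, with connected fibers $W_t$ of dimension $k\geq1$. Let $\Lambda$ be a reduced divisor that is snc over $U$, and let $A$ be $g$-very ample. If $\Delta\geq0$ and $\Delta\cdot A^{k-1}\cdot W_t<\eta$, then $\Nklt(W,(1-\eta)\Lambda+\Delta)$ is a union of fibers of $g$.
\end{lemma}

\begin{proof}
By flattening \cite[Th\'eor\`eme 5.2.2]{RG71}, there is a resolution $U'\to U$ such that the strict transform $\Delta'$ of the horizontal part of $\Delta$ contains no fiber of $g':W':=W\times_UU'\to U'$. Every vertical divisor on $W'$ is a pullback from $U'$. So the pullback of $K_W+(1-\eta)\Lambda+\Delta$ has the form
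$$K_{W'}+(1-\eta)\Lambda'+\Delta'+g'^*\Theta ,$$
where $\Lambda'$ is the pullback of $\Lambda$. Blowing up $U'$ further, we may assume that $\Theta$ has snc support.

On each fiber, $\Lambda'$ is lc, and $\Delta'/\eta$ is klt because its multiplicities are bounded by its degree, which is less than $1$. So the convex combination $(1-\eta)\Lambda'+\Delta'$ is klt on each fiber.

Let $\Theta^{\geq1}$ be the union of the components of $\Theta$ with coefficient at least $1$. Near a point $t\notin\Theta^{\geq1}$ we have $\Theta\leq\theta\sum_i\{z_i=0\}$ for some $0\leq\theta<1$ and local coordinates $z_i$ centered at $t$. Inversion of adjunction, applied once for each coordinate, shows that our sub-pair on $W'$ is sub-klt along the fiber over $t$. Its non-klt locus is therefore $g'^{-1}(\Theta^{\geq1})$, whose image in $W$ is a union of fibers.
\end{proof}

\begin{defi}
A \emph{covering family of degree ${\leq}w$} consists of a smooth projective variety $W$ of dimension $d$ and surjective morphisms $g:W\to T$ and $\rho:W\to Y'$ such that:
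\begin{itemize}
\item[(1)] a general fiber $W_t$ of $g$ is irreducible, and $\nu:=\pi\circ\rho$ maps it birationally onto a subvariety $G_t\subseteq Y$ of degree at most $w$;
\item[(2)] the divisor $\Gamma_W$ defined by $K_W+\Gamma_W=\rho^*(K_{Y'}+\Gamma)$ has snc support.
\end{itemize}
For a $\bQ$-Cartier divisor $\Delta$ on $Y$ we put $\cN(\Delta):=\Nklt(W,\Gamma_W+\nu^*\Delta)$.
\end{defi}

\begin{thm}\label{saturation}
For each $w>0$ there is a rational number $\alpha(w)\in(0,1)$, depending only on $w$ and $n,\Phi,u,\epsilon$, with the following property. For every covering family of degree ${\leq}w$ there is a dense open subset $U\subseteq T$ such that $\cN(\Delta)\cap g^{-1}(U)$ is a union of fibers of $g$ for all $0\leq\Delta\sim_\bQ\delta D$ with $\delta\leq\alpha(w)$.
\end{thm}

\begin{proof}
Let $k$ be the dimension of a general fiber. The case $k=0$ is trivial, so let $k\geq1$. Under a generically finite morphism, log discrepancies are multiplied by ramification indices. Hence $(W,\Gamma_W)$ is sub-$\eta$-lc. Also $\Gamma_W\leq\rho^*\Gamma\leq\rho^*\Sigma$.

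\emph{Step 1. A bounded model of the generic fiber.} Let $G$ be the geometric generic fiber of $g$. Its ground field is isomorphic to $\bC$. Let $D_G,H_G,M_G$ be the pullbacks of $D,H,M$ to $G$, and let $\Sigma_G$ be the support of the positive part of $\Gamma_W|_G$. Effective divisors on $Y'$ pull back to effective divisors on $G$, and $|H_G|$ is free and birational. Since $D_G$ and $H_G$ are nef, Theorem \ref{adjunction}(3) and Lemma \ref{dominate} give
\begin{gather*}
e:=H_G^k\leq\ell\,D_G\cdot H_G^{k-1}\leq\ell^kD_G^k\leq\ell^kw,\\
(\beta\Sigma_G+M_G)\cdot H_G^{k-1}\leq(1+(d+1)\ell)\,D_G\cdot H_G^{k-1}.
\end{gather*}
The smooth curve cut out by $k-1$ general members of $|H_G|$ is birational to a plane curve of degree $e$. So $K_G\cdot H_G^{k-1}\leq e^2$ by adjunction.

Put $P:=K_G+\Sigma_G+M_G+(k+2)H_G$. We have bounded $P\cdot H_G^{k-1}$. This number bounds the multiplicity of any $0\leq P'\sim_\bQ P$ at a fixed general point, so $\vol(P)\leq(P\cdot H_G^{k-1})^k$ is bounded too. Moreover $P$ is big, because $K_G+(k+1)H_G$ is the class of the ramification divisor of a morphism to $\bP^k$.

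Apply Theorem \ref{descent} with $M_1=M_G$ and $M_2=(k+2)H_G$. We obtain $\overline G,\overline\Sigma,\overline A$ and $\overline M:=\overline M_1$ with
$$(K_{\overline G}+\overline\Sigma+\overline M)\cdot\overline A^{k-1}\leq b,$$
where $b$ depends only on $w$ and $n,\Phi,u,\epsilon$. We choose $\alpha(w)<\eta/b$.

\emph{Step 2. Spreading out.} These data are defined over a finite extension of $\bC(T)$, and our assertion can be checked after a finite \'etale base change. So we may replace $T$ by a finite \'etale cover $U$ of a small smooth open subset, and $W$ by its base change. We then have birational morphisms
$$W\xleftarrow{\ \phi\ }\widetilde W\xrightarrow{\ \chi\ }\overline W$$
of smooth projective families over $U$, where $\overline W$ has geometric generic fiber $\overline G$. We keep the names $\overline\Sigma,\overline A,\overline M$ for the extensions to $\overline W$. Write $K_{\widetilde W}+\widetilde\Gamma=\phi^*(K_W+\Gamma_W)$ and $\overline\Gamma=\chi_*\widetilde\Gamma$. Shrinking $U$, we may assume that:
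\begin{itemize}
\item $\phi$ and $\chi$ are isomorphisms over the generic point of every fiber;
\item $\overline\Sigma$ is snc over $U$, $\overline A$ is very ample over $U$, and $\phi^*\rho^*M=\chi^*\overline M$;
\item $\Supp\widetilde\Gamma$ contains no fiber.
\end{itemize}
By Theorem \ref{descent}(1), every component of $\overline\Gamma$ with positive coefficient lies in $\overline\Sigma$. Hence $\overline\Gamma\leq(1-\eta)\overline\Sigma$. None of these choices involves $\Delta$.

\emph{Step 3. Comparison.} Given $\Delta$, let $\widetilde\Delta$ be its pullback to $\widetilde W$, and put $\overline\Delta=\chi_*\widetilde\Delta$. By \eqref{cbf}, the divisor
$$K_{\widetilde W}+\widetilde\Gamma+\widetilde\Delta\sim_\bQ(1+\delta)\phi^*\nu^*D-\chi^*\overline M$$
is $\chi$-nef. So negativity gives
\begin{equation}\label{compare}
K_{\widetilde W}+\widetilde\Gamma+\widetilde\Delta\leq\chi^*\big(K_{\overline W}+(1-\eta)\overline\Sigma+\overline\Delta\big).
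\end{equation}
The divisor $\overline\Delta\sim_\bQ\delta(K_{\overline W}+\overline\Gamma+\overline M)$ has $\overline A$-degree at most $\delta b<\eta$ on the fibers.

Suppose that $W_t\not\subseteq\cN(\Delta)$. Then $(\overline W,(1-\eta)\overline\Sigma+\overline\Delta)$ is klt at the generic point of $\overline W_t$, where it is isomorphic to $(W,\Gamma_W+\nu^*\Delta)$. By Lemma \ref{smooth-family} it is klt along all of $\overline W_t$. By \eqref{compare}, $W_t$ is disjoint from $\cN(\Delta)$.
\end{proof}

\subsection{Construction of the fibration}
For a $\bQ$-Cartier divisor $\Delta$ on $Y$, put
$$Z(\Delta):=\pi\big(\Nklt(Y',\Gamma+\pi^*\Delta)\big).$$

\begin{thm}\label{fibration}
There is a uniform $v>1$ with the following property. If $D^d\geq v$, then there are a dense open subset $Y_U\subseteq Y$ and a surjective projective morphism $Y_U\to U$, with $\dim U>0$ and irreducible fibers $G_t$, such that:
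\begin{itemize}
\item[$(*)$] for any $t_1,t_2\in U$, equal or not, after possibly exchanging them there is $0\leq\Delta\sim_\bQ\delta D$ with $\delta<1$ such that $G_{t_1}$ is a connected component of $Z(\Delta)$ and $G_{t_2}\subseteq Z(\Delta)$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1. Choice of the family.} Define
$$v_0:=1,\qquad v_j:=\max_{0\leq k<j}\Big(\frac{2nj}{\alpha(v_k)}\Big)^j\quad(1\leq j\leq n),\qquad v:=1+\max_jv_j .$$
Let $k\geq0$ be the largest integer such that the $k$-dimensional subvarieties of degree at most $v_k$ have dense union in $Y$. Since $D^d>v_d$, we have $k<d$. By maximality there is a dense open subset $Y^\circ\subseteq Y$ such that every subvariety of dimension $j>k$ meeting $Y^\circ$ has degree greater than $v_j$.

As $D$ is ample, the $k$-dimensional subvarieties of degree at most $v_k$ form finitely many irreducible families in the Chow variety. One of these sweeps out a dense subset. Cut its closure by general hyperplanes down to a variety $T$ of dimension $d-k$, and take a high resolution $W$ of the total space. This is a covering family of degree ${\leq}v_k$.

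Take $U$ as in Theorem \ref{saturation}. Shrink it so that $U$ is smooth, $g$ is smooth over $U$, and the $G_t$ for $t\in U$ are distinct subvarieties of dimension $k$. Next shrink $Y^\circ$ so that:
\begin{itemize}
\item $Y^\circ$ misses $\Supp B$, and over $Y^\circ$ the map $\pi$ is an isomorphism and $\nu$ is finite \'etale;
\item $\nu^{-1}(Y^\circ)\subseteq g^{-1}(U)$, and $(\nu,g)$ is injective on $\nu^{-1}(Y^\circ)$.
\end{itemize}
Finally replace $U$ by its open subset $g(\nu^{-1}(Y^\circ))$. Over $Y^\circ$, the set $\cN(\Delta)$ is the preimage of $\Nklt(Y^\circ,\Delta)$.

\emph{Step 2. Isolating a member.} Given $t_1,t_2\in U$, choose points $y_i\in W_{t_i}$ with images $x_i\in Y^\circ$. By the choice of the $v_j$, Lemma \ref{cut} applies to $L=\frac{\alpha(v_k)}{2n}D$ and $S=\{x_1,x_2\}$. After possibly exchanging the indices, we get $0\leq\Delta\sim_\bQ\delta D$ with $\delta\leq\alpha(v_k)$ such that $\cN(\Delta)$ contains $y_1,y_2$ and has dimension at most $k$ at $y_1$.

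By Theorem \ref{saturation}, $\cN(\Delta)\cap g^{-1}(U)$ is the preimage of a closed subset of $U$. This subset contains $t_1$ and $t_2$. Since the fibers have dimension $k$, the point $t_1$ is isolated in it. Thus
\begin{equation}\label{isolated}
W_{t_1}\text{ is a connected component of }\cN(\Delta),\quad\text{and}\quad W_{t_2}\subseteq\cN(\Delta).
\end{equation}

\emph{Step 3. The morphism $\nu$ is birational.} In Step 2, the set $G_{t_1}\cap Y^\circ$ is an irreducible component of $\Nklt(Y^\circ,\Delta)$. Choose a point $z$ of it that lies on no other component. Let $y\in\nu^{-1}(z)$ and $t=g(y)$. Then $y\in\cN(\Delta)$, so $W_t\subseteq\cN(\Delta)$ by Theorem \ref{saturation}. Hence $G_t\cap Y^\circ$ lies in $\Nklt(Y^\circ,\Delta)$ and passes through $z$. This forces $G_t=G_{t_1}$, that is, $t=t_1$. As $(\nu,g)$ is injective over $Y^\circ$, the fiber $\nu^{-1}(z)$ is one point. So $\deg\nu=1$.

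\emph{Step 4. The members are disjoint.} We now have $Z(\Delta)=\nu(\cN(\Delta))$ and $\nu_*(\Gamma_W+\nu^*\Delta)=B+\Delta\geq0$. Also $-(K_W+\Gamma_W+\nu^*\Delta)\equiv\rho^*M$ over $Y$. By connectedness, distinct connected components of $\cN(\Delta)$ have disjoint images in $Y$. So \eqref{isolated} gives $(*)$, and shows that $G_{t_1}\cap G_{t_2}=\emptyset$ whenever $t_1\neq t_2$.

The variety $\{(x,t)\in Y\times U\mid x\in G_t\}$ is projective over $U$. We have shown that its projection to the normal variety $Y$ is birational and injective. By Zariski's main theorem this projection is an open immersion, and we let $Y_U$ be its image.
\end{proof}

\section{Extension theorem for the fibration}\label{sec-ext}

\begin{proof}[Proof of Theorem \ref{extension}]
Take $v$ from Theorem \ref{fibration}. Since $\Ivol(K_V+C)\geq v>1$, we have $\dim Y>0$, so that theorem provides $Y_U\to U$.

\emph{Step 1. The fibers.} For general $t$, the varieties $G_t$ and $X_t=h^{-1}(G_t)$ are normal, and $X_t\to G_t$ is a contraction whose general fibers are general fibers of $h$. The pair $(X_t,C|_{X_t})$ is klt with coefficients in $\Phi$, the divisor $A|_{X_t}$ is integral, and
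$$K_{X_t}+C|_{X_t}=(K_V+C)|_{X_t}\sim_\bQ h^*(D|_{G_t}).$$
This proves (1).

Now fix $m$. By generic base change we may shrink $U$ to an affine open subset such that, for every $t\in U$, all sections of $m(K_{X_t}+C|_{X_t})$ lift to sections of $m(K_V+C)$ on $h^{-1}(Y_U)$. We may assume that there is a nonzero section on $h^{-1}(Y_U)$, since otherwise (2) is trivial.

\emph{Step 2. Passing to $Y$.} This section has no zeros on a general fiber of $h$, where $K_V+C$ is numerically trivial. So its divisor on $V$ is integral, vertical over $Y$, and $\bQ$-linearly trivial over $Y$. It therefore equals $h^*D_m$ for some $\bQ$-divisor $D_m\sim_\bQ mD$. Thus
$$h_*\OO_V(m(K_V+C))\cong\cE:=\OO_Y(\lfloor D_m\rfloor)=\pi_*\OO_{Y'}(\lfloor\pi^*D_m\rfloor).$$
Let $U_m\subseteq U$ be the dense open set of those $t$ with $G_t\not\subseteq\Supp D_m$.

Let $P\subset Y$ be a prime divisor, and let $e$ be the multiplicity of a component of $h^*P$ over the generic point of $P$. Then $e\,\mu_PD_m$ is an integer, and $\mu_PB\geq1-1/e$ by the definition of $B$. So the fractional part of $D_m$ is at most $B$, that is,
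\begin{equation}\label{round}
\lceil D_m-B\rceil\leq\lfloor D_m\rfloor .
\end{equation}

\emph{Step 3. Vanishing.} Given $t_1,t_2\in U_m$, take $\Delta$ as in $(*)$, and put $\Xi:=\Gamma+\pi^*\Delta$. Replacing $Y'$, we may assume that $\Supp\Xi\cup\Supp\pi^*D_m$ is snc. Define
$$N:=\lceil\pi^*D_m-\Xi\rceil,\qquad\cE':=\pi_*\OO_{Y'}(N).$$
Since $m\geq2$ and $\delta<1$, the divisor
$$\pi^*D_m-\Xi-K_{Y'}\sim_\bQ(m-1-\delta)\pi^*D+M$$
is nef and big. So $H^1(Y',N)=0$, and hence $H^1(Y,\cE')=0$ by the Leray spectral sequence. The sheaf $\cE'$ has three further properties.
\begin{itemize}
\item[(a)] $\cE'\subseteq\cE$. Indeed, $\pi_*N=\lceil D_m-B-\Delta\rceil\leq\lfloor D_m\rfloor$ by \eqref{round}.
\item[(b)] $\cE'=\cE$ outside $Z(\Delta)$. Indeed, over this open set the coefficients of $\Xi$ are less than $1$, so $N\geq\lfloor\pi^*D_m\rfloor$ there.
\item[(c)] A section of $\cE'$ near $G_{t_i}$ restricts to zero on $X_{t_i}$, for $i=1,2$. Indeed, $G_{t_i}\subseteq\pi(E)$ for some $E$ with $\mu_E\Xi\geq1$. As $D_m$ is zero near the generic point of $G_{t_i}$, we have $\mu_EN\leq-1$. So at that point the section is a regular function vanishing on $\pi(E)$.
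\end{itemize}

\emph{Step 4. Lifting.} Let $s\in H^0(Y_U,\cE)$. The sheaf $\cE/\cE'$ is supported in $Z(\Delta)$, of which $G_{t_1}$ is a connected component. So it has a global section that equals the class of $s$ near $G_{t_1}$ and is zero elsewhere. Since $H^1(Y,\cE')=0$, this lifts to some $\tilde s\in H^0(Y,\cE)$. By (c), $\tilde s$ agrees with $s$ on $X_{t_1}$, and it vanishes on $X_{t_2}$ if $t_2\neq t_1$.

The case $t_1=t_2$ shows that restriction to any single fiber over $U_m$ is surjective. For $t_1\neq t_2$, the image of the map in (2) therefore projects onto the second summand, and it contains the first. So the map is surjective.
\end{proof}

\section{Proofs and applications}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take $v$ from Theorem \ref{extension}, and let $(V',C'),A'$ be the stable minimal model of $(V,C)$. Divisors extracted by a weak lc model have coefficient one, and $(V',C')$ is klt. So $V\dashrightarrow V'$ is a birational contraction, and $mC'$ is integral. By negativity, on a common resolution the pullback of $K_V+C$ is that of $K_{V'}+C'$ plus an effective divisor exceptional over $V'$. Hence $(V',C')$ is $\epsilon$-lc, and the two pairs have the same sections in degree $m$. We may thus assume that $(V,C)=(V',C')$. A curve of genus two shows that $r(1,\Phi,u)\geq3$, so $m\geq2$ and Theorem \ref{extension} applies.

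A general fiber $X_t$ is a point or a klt $(k,\Phi,{\leq}u)$-stable minimal model with $1\leq k\leq n-1$. By the assumption on $m$, the system $|m(K_{X_t}+C|_{X_t})|$ induces the Iitaka fibration $X_t\to h(X_t)$. By Theorem \ref{extension}(2), $|m(K_V+C)|$ is nonempty, and the map $\varphi$ that it induces on $Y$ is birational on $h(X_t)$ for general $t$.

Let $t_1\neq t_2$ lie in $U_m$, and let $x\in X_{t_1}$ be a smooth point of $V$ that is not a base point of $|m(K_V+C)|$. By Theorem \ref{extension}(2), some section is nonzero at $x$ and vanishes on $X_{t_2}$. So, on a dense open subset of $Y$, the map $\varphi$ separates points in different fibers of $Y_U\to U$. As it is birational on a general fiber, $\varphi$ is birational onto its image. Thus $|m(K_V+C)|$ induces an Iitaka fibration.
\end{proof}

The same argument recovers the theorem of Chen and Liu.

\begin{cor}[{\cite[Theorem 1.1]{CL24}}]
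For each $n>1$ there is $v>0$ such that $|mK_V|$ is birational for every smooth projective $n$-fold $V$ with $\vol(V)\geq v$ and every $m\geq r_{n-1}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{extension} to the canonical model of $V$ \cite{BCHM10}, with $C=A=0$ and $\epsilon=1$. A general fiber is a point or a canonical model of dimension $k\leq n-1$. Taking products with curves shows that $3=r_1\leq\dots\leq r_{n-1}\leq m$. So $|mK_{X_t}|$ is birational, and we conclude as above.
\end{proof}

\section{An example}\label{sec-example}

Theorem \ref{main} fails if ``$\epsilon$-lc'' is weakened to ``klt''. The reason is that subvarieties of bounded degree need no longer be disjoint.

\begin{eg}
Let $\Phi=\{3/5\}$. Then $r(1,\Phi,u)=5$. Indeed, if $5$ divides $m$, then on a curve with coefficients in $\Phi$ the divisor $m(K+C)$ is very ample when its degree is positive, and trivial when its degree is zero. An elliptic curve with one marked point excludes $m\leq4$.

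For $N>10$ let $V=\bP(1,1,N)$ and $C=\frac35(S_1+S_2)$, where $S_1,S_2\in|\OO_V(N)|$ are general. The pair $(V,C)$ is klt, and $5(K_V+C)$ is an integral divisor in the class $\OO_V(N-10)$. So $K_V+C$ is ample, and
$$\vol(K_V+C)=\frac{(N-10)^2}{25N}\longrightarrow\infty\qquad(N\to\infty).$$
But a form of weighted degree $N-10$ involves only the first two variables, so $|5(K_V+C)|$ is not birational. Here the rulings of the cone $V$ have degree less than $1$, and they all pass through the vertex, where the minimal log discrepancy is $2/N$.
\end{eg}

\begin{thebibliography}{BCHM10}

\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[AS95]{AS95} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

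\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935. (Theorem 1.2 is numbered as in the revised version, and Lemma 7.4 as quoted in \cite{Zhu25}.)

\bibitem[Bir23a]{Bir23a} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105.

\bibitem[Bir23b]{Bir23b} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BH22]{BH22} C.~Birkar and C.~D.~Hacon, \emph{Variations of generalised pairs}, arXiv:2204.10456.

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

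\bibitem[CJ17]{CJ17} M.~Chen and Z.~Jiang, \emph{A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume}, arXiv:1504.03939.

\bibitem[CL24]{CL24} M.~Chen and H.~Liu, \emph{A lifting principle for canonical stability indices of varieties of general type}, arXiv:2310.00651.

\bibitem[HM06]{HM06} C.~D.~Hacon and J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006), 1--25.

\bibitem[HMX13]{HMX13} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

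\bibitem[Lac23]{Lac23} J.~Lacini, \emph{Boundedness of fibers for pluricanonical maps of varieties of general type}, arXiv:2006.05625.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Liu26]{Liu26} H.~Liu, \emph{On effective Iitaka fibration indices for stable minimal models with large Iitaka volumes}, arXiv:2603.26047.

\bibitem[McK02]{McK02} J.~McKernan, \emph{Boundedness of log terminal Fano pairs of bounded index}, arXiv:math/0205214.

\bibitem[RG71]{RG71} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Tak06]{Tak06} S.~Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. \textbf{165} (2006), 551--587.

\bibitem[Tsu06]{Tsu06} H.~Tsuji, \emph{Pluricanonical systems of projective varieties of general type I}, Osaka J. Math. \textbf{43} (2006), 967--995.

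\bibitem[Wang25]{Wang25} P.~Wang, \emph{On pluricanonical boundedness of varieties of general type}, arXiv:2508.21459.

\bibitem[Zhu25]{Zhu25} M.~Zhu, \emph{Boundedness of stable minimal models with klt singularities}, arXiv:2311.12665.

\end{thebibliography}

\end{document}
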